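\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{eg}[lem]{Example}
\newtheorem{rem}[lem]{Remark}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\eval}{\operatorname{eval}}
\renewcommand{\phi}{\varphi}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[The Berezin Transform at the \v Silov Boundary]
{The Berezin Transform at the \v Silov Boundary: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We deduce from one elementary inequality the theorem of Davidson and
Douglas that the Berezin transform of a quasi-free module induces a
$*$-homomorphism onto the continuous functions on the \v Silov boundary.
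\end{abstract}
\maketitle

A Toeplitz operator is built from a function, and one would like to
recover the function from the operator. On the Hardy or Bergman space
of the unit disk, the multipliers from the disk algebra generate a
C*-algebra whose quotient by its commutator ideal is $C(\bb T)$. The
function on the circle attached to an operator $T$ is given by the
boundary values of its Berezin transform $\langle Tk_z,k_z\rangle$,
where $k_z$ is the normalized reproducing kernel. For the Hardy space
of the ball the circle is replaced by the sphere, and for that of the
polydisk by the torus. Each time, the set that appears is the \v Silov
boundary.

Davidson and Douglas \cite[Theorem~3.3]{DD} explained this by a general
theorem. For any finite rank quasi-free Hilbert module over the algebra
$A(\Omega)$ of a bounded domain, the boundary values of the generalized
Berezin transform define a $*$-homomorphism from the C*-algebra of the
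module onto the continuous functions on the \v Silov boundary. Their
proof rests on two theorems about function algebras. The first, credited
there to Izzo and Wermer and published in \cite{I}, says that the
functions of maximal modulus at a p-point span the algebra. It is used
to construct a character at each p-point. The second is the density of
the p-points in the \v Silov boundary. Together with compactness of the
character space, it supplies the remaining characters.

The proof in this note needs neither theorem. We multiply by a function
concentrated near a given boundary point. This hardly changes the kernel
vectors at points where the function has nearly maximal modulus, but it
makes small any function vanishing at the given point. Such multipliers
exist at every point of the \v Silov boundary, by its definition. The
complete argument consists of Lemmas~\ref{L:estimate} and
\ref{L:admissible} and the proof of Theorem~\ref{T:main}. It also gives
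a little more: every value of the homomorphism is a limit of the Berezin
transform along a sequence in $\Omega$. An example then shows that the
unrestricted limit can fail to exist, which answers the question in
\cite[Remark~3.5]{DD}.

The ingredients have clear precedents. Inequality \eqref{E:fixed} is a
variant of the estimate in \cite[Lemma~3.1]{DD}, and quantifies the
familiar fact that a contraction and its adjoint fix the same vectors.
Localization by powers of a function is classical \cite{G}. In the form
used here, it says that a maximal ideal in the \v Silov boundary
consists of joint topological divisors of zero; see \.Zelazko \cite{Z},
and Clou\^atre \cite{C} for related sequences in C*-algebras. Bunce
\cite{B} obtained characters from approximate eigenvectors, and
related boundary arguments for Bergman spaces are found in
\cite{AE,AZ,MS}. Our contribution is to combine the first two ideas in
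Lemma~\ref{L:estimate}. Throughout, citations of \cite{DD} and
comparisons with it refer to the arXiv version.

\section{Definitions and Basic Facts}\label{S:defs}

Fix a bounded domain $\Omega$ in $\bb C^n$. We write $A=A(\Omega)$ for
the closure in $C(\ol\Omega)$ of the functions holomorphic near
$\ol\Omega$. The \emph{\v Silov boundary} $\partial A$ is the smallest
closed subset of $\ol\Omega$ on which each function in $A$ attains its
maximum modulus. A point $\alpha\in\partial A$ is a \emph{p-point} if,
given an open neighborhood $U$ of $\alpha$, some $f\in A$ satisfies
$|f(\alpha)|=\|f\|=1$ and $|f|<1$ on $\ol\Omega\setminus U$. In
particular, peak points are p-points. (In \cite{DD} these notions are
defined in the maximal ideal space $M_A$. That gives the same \v Silov
boundary, and a p-point in that sense is one in ours.)

Let $1\le m\le\infty$, and let $\ell^2_m$ be a Hilbert space of
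dimension $m$. Following \cite{DM}, a \emph{quasi-free Hilbert module
of rank $m$} is the completion $\cl R$ of $A\otimes\ell^2_m$ in an inner
product for which
\begin{enumerate}
\item[(a)] the evaluations $\eval_z:\cl R\to\ell^2_m$ are bounded,
 locally uniformly for $z\in\Omega$;
\item[(b)] multiplication by $\phi\in A$ defines an operator $M_\phi$
 on $\cl R$ with $\|M_\phi\|\le\|\phi\|$;
\item[(c)] the only vector annihilated by every $\eval_z$ is $0$.
\end{enumerate}

Since $\cl R$ contains the constants, $\eval_z$ is onto. Hence the polar
decomposition of $\eval_z^*$ provides an isometry
$V_z:\ell^2_m\to\cl R$ with the same range as $\eval_z^*$. Taking
adjoints in $\eval_zM_\phi=\phi(z)\eval_z$, we obtain
\begin{equation}\label{E:eigen}
 M_\phi^*V_z=\ol{\phi(z)}\,V_z \qquad (\phi\in A,\ z\in\Omega).
\end{equation}
From now on, only (b) and \eqref{E:eigen} are needed.

\begin{defn}
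The \emph{generalized Berezin transform} of $T\in\mf L(\cl R)$ is the
function $\Gamma(T)(z)=V_z^*TV_z$ on $\Omega$. We denote by
$\mf T(\cl R)$ the C*-algebra generated by the operators $M_\phi$,
$\phi\in A$, and by $\mf C(\cl R)$ its closed commutator ideal.
\end{defn}

\section{Admissible Sequences}\label{S:admissible}

By \eqref{E:eigen}, the range of $V_z$ consists of eigenvectors for the
adjoints $M_\phi^*$. We want these to be approximate eigenvectors for
the operators $M_\phi$ as well. The following inequality is all that
this requires.

\begin{lem}\label{L:estimate}
If $\phi,f\in A$, $\|f\|\le1$ and $z\in\Omega$, then
\[
 \|M_\phi V_z\|\le\|\phi f\|+\|\phi\|\sqrt{1-|f(z)|^2}.
\]
\end{lem}

\begin{proof}
Let $k$ be a unit vector in the range of $V_z$, and put $c=f(z)$. Then
$\langle M_fk,k\rangle=c$ by \eqref{E:eigen}, so
\begin{equation}\label{E:fixed}
 \|k-\bar cM_fk\|^2=1-2|c|^2+|c|^2\|M_fk\|^2\le1-|c|^2.
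\end{equation}
Now take norms in $M_\phi k=\bar cM_{\phi f}k+M_\phi(k-\bar cM_fk)$.
\end{proof}

\begin{defn}
A sequence $(z_j)$ in $\Omega$ is \emph{admissible at}
$\alpha\in\partial A$ if $z_j\to\alpha$ and $\|M_\phi V_{z_j}\|\to0$ for
every $\phi\in A$ with $\phi(\alpha)=0$.
\end{defn}

\begin{lem}\label{L:admissible}
Every $\alpha\in\partial A$ has an admissible sequence. If $\alpha$ is a
p-point, then every sequence in $\Omega$ tending to $\alpha$ is
admissible.
\end{lem}

\begin{proof}
For $j\ge2$, let $U_j$ be the open ball of radius $1/j$ about $\alpha$.
The compact set $\ol\Omega\setminus U_j$ does not contain $\partial A$,
so some $f_j\in A$ of norm one has $|f_j|<1$ on it. Replacing $f_j$ by a
power, we may assume that $|f_j|\le1/j$ there. Choose $z_j\in\Omega$
with $|f_j(z_j)|>1-1/j$; necessarily $z_j\in U_j$. If $\phi(\alpha)=0$,
then $\|\phi f_j\|\to0$ by the continuity of $\phi$ at $\alpha$. Hence
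$\|M_\phi V_{z_j}\|\to0$ by Lemma~\ref{L:estimate}.

Now let $\alpha$ be a p-point, and let $z_j\to\alpha$ be arbitrary.
Given $\phi(\alpha)=0$ and $\ep>0$, take the function $f$ provided for
the neighborhood $\{|\phi|<\ep\}$. Replacing $f$ by a power, we get
$\|\phi f\|\le\ep$, and still $|f(z_j)|\to|f(\alpha)|=1$. So
$\limsup_j\|M_\phi V_{z_j}\|\le\ep$ by Lemma~\ref{L:estimate}.
\end{proof}

\section{The Commutator Ideal}\label{S:main}

We can now prove the theorem of Davidson and Douglas. Statement (ii),
and the case of infinite rank, come at no extra cost.

\begin{thm}\label{T:main}
Let $\cl R$ be a quasi-free Hilbert module over $A(\Omega)$. There is a
$*$-homomorphism $\ol\Gamma$ of $\mf T(\cl R)$ onto $C(\partial A)$,
with $\ol\Gamma(M_\phi)=\phi|_{\partial A}$, which extends the
generalized Berezin transform in the following sense.
\begin{enumerate}
\item[(i)] At every p-point $\alpha$, and for all $T\in\mf T(\cl R)$,
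\[
 \lim_{z\to\alpha}\Gamma(T)(z)=\ol\Gamma(T)(\alpha)\,I
 \quad\text{in norm.}
\]
\item[(ii)] At every $\alpha\in\partial A$, the same holds along some
 sequence in $\Omega$ that tends to $\alpha$ and is independent of $T$.
\end{enumerate}
The kernel of $\ol\Gamma$ is an ideal containing $\mf C(\cl R)$.
\end{thm}

\begin{proof}
Let $\mf A$ be the set of those $T\in\mf L(\cl R)$ for which there is
$g\in C(\partial A)$ such that
\[
 \|(T-g(\alpha)I)V_{z_j}\|\to0
\]
whenever $\alpha\in\partial A$ and $(z_j)$ is admissible at $\alpha$.
Multiplying on the left by $V_{z_j}^*$ gives
\begin{equation}\label{E:limit}
 \Gamma(T)(z_j)\to g(\alpha)I.
\end{equation}
Since every $\alpha$ has an admissible sequence, $g$ is determined by
$T$ and $\|g\|\le\|T\|$. Set $\ol\Gamma(T)=g$.

Clearly $\mf A$ is a linear space and $\ol\Gamma$ is linear. The identity
\[
 ST-\lambda\mu I=S(T-\mu I)+\mu(S-\lambda I)
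\]
shows that $\mf A$ is an algebra and $\ol\Gamma$ is multiplicative.
Also $\mf A$ is closed: if $T_i\in\mf A$ and $T_i\to T$, then the
functions $g_i=\ol\Gamma(T_i)$ converge uniformly to some $g$, and
\[
 \limsup_j\|(T-g(\alpha)I)V_{z_j}\|\le\|T-T_i\|+\|g-g_i\|\to0.
\]

Admissibility, applied to $\phi-\phi(\alpha)$, puts $M_\phi$ in $\mf A$
with $g=\phi$. Equation \eqref{E:eigen} puts $M_\phi^*$ in $\mf A$ with
$g=\ol\phi$. Therefore $\mf T(\cl R)\subseteq\mf A$, and we restrict
$\ol\Gamma$ to $\mf T(\cl R)$. It preserves adjoints by \eqref{E:limit},
because $\Gamma$ does. Its range is a unital C*-algebra separating the
points of $\partial A$, and so is $C(\partial A)$ by the
Stone--Weierstrass theorem. As this is commutative, the kernel contains
$\mf C(\cl R)$. Finally, (i) and (ii) follow from \eqref{E:limit} and
Lemma~\ref{L:admissible}.
\end{proof}

\begin{rem}
In \cite{DD}, the function $\ol\Gamma(T)$ is defined by the limits in
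(i) and extended continuously over $\partial A$. That homomorphism
agrees with ours on the generators $M_\phi$, so the two are equal.
\end{rem}

A character of $\mf T(\cl R)$ is determined by its values on the
$M_\phi$, so the character space $X_{\cl R}$ may be regarded as a subset
of $M_A$. Composing $\ol\Gamma$ with point evaluations, we recover
\cite[Corollaries~3.6 and~3.7]{DD}.

\begin{cor}
We have $\partial A\subseteq X_{\cl R}\subseteq M_A$. Moreover,
$\|T+C\|\ge\|\ol\Gamma(T)\|$ for $T\in\mf T(\cl R)$ and
$C\in\mf C(\cl R)$.
\end{cor}

\section{An Example}\label{S:example}

It is natural to ask whether (i) holds at all points of $\partial A$.
A planar domain of the classical roadrunner type shows that it need not.

\begin{eg}
For $j\ge1$, let $D_j$ be the open disk with center $2^{-j}$ and radius
$32^{-j}$. Their closures are disjoint. Put
\[
 \Omega=\bb D\setminus\Big(\{0\}\cup\bigcup_{j\ge1}\ol{D_j}\Big).
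\]
The function $(\zeta-2^{-j})^{-1}$ belongs to $A$ and attains its
maximum modulus only on $\partial D_j$. So the closed set $\partial A$
meets every $\partial D_j$, and $0\in\partial A$.

Let $\cl R$ be the closure of $A$ in $L^2(\partial\Omega,ds)$, where $ds$
is arc length. A function $h$ holomorphic near $\ol\Omega$ is
holomorphic near all but finitely many of the $\ol{D_j}$. Thus Cauchy's
formula for finitely connected domains gives
\begin{equation}\label{E:cauchy}
 \frac1{2\pi i}\int_{\partial\Omega}\frac{h(\zeta)}{\zeta-w}\,d\zeta
 =\begin{cases}\eval_w h,&w\in\Omega,\\ 0,&w\notin\ol\Omega.\end{cases}
\end{equation}
This proves (a), and \eqref{E:cauchy} extends by continuity to all
$h\in\cl R$. Property (b) is clear. Property (c) follows from
\eqref{E:cauchy}, since $\partial\Omega$ has area zero and a compactly
supported measure whose Cauchy transform vanishes almost everywhere in
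the plane is zero \cite[\S II.8]{G}. So $\cl R$ is quasi-free of rank
one.

Let $T=M_\zeta^*M_\zeta$. By Theorem~\ref{T:main}(ii), $\Gamma(T)$ tends
to $0$ along some sequence tending to $0$. We show that it is bounded
away from $0$ for $-\frac12\le x<0$. On $\partial\Omega$ we have
$|\zeta-x|\ge|\zeta|/2$, and
\[
 \int_{\partial\Omega}|\zeta|^{-4}\,ds
 \le2\pi+2\pi\sum_{j\ge1}32^{-j}16^{j+1}=34\pi.
\]
Hence \eqref{E:cauchy} and the Cauchy--Schwarz inequality give
\[
 |\eval_xh|\le\frac1\pi\int_{\partial\Omega}|\zeta h|\,|\zeta|^{-2}\,ds
 \le4\|M_\zeta h\| \qquad(h\in\cl R).
\]
Apply this to the unit vector $k=V_x1$, for which
$|\eval_xk|=\|\eval_x\|\ge\|1\|_{\cl R}^{-1}$. We find that
\[
 \Gamma(T)(x)=\|M_\zeta k\|^2\ge\big(4\|1\|_{\cl R}\big)^{-2}.
\]
Consequently $\Gamma(T)$ has no limit at the point $0$ of the \v Silov
boundary.
\end{eg}

\section{Larger Function Algebras}\label{S:larger}

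The argument is not tied to $A(\Omega)$. The case $B=H^\infty(\Omega)$
of the next result is the conclusion of \cite[Theorem~5.5]{DD}, where a
density hypothesis serves to make the module action contractive.

\begin{thm}
Let $B$ be a uniformly closed algebra with
$A(\Omega)\subseteq B\subseteq H^\infty(\Omega)$. Suppose that each
$\phi\in B$ is a multiplier of the quasi-free module $\cl R$, with
$\|M_\phi\|\le\|\phi\|_\infty$. Then Theorem~\ref{T:main} holds for the
C*-algebra generated by these multipliers and the \v Silov boundary
$\partial B$, with limits taken in $M_B$ and a net in place of the
sequence in \textup{(ii)}.
\end{thm}

\begin{proof}
Replace $\ol\Omega$ by the closure of $\Omega$ in $M_B$, and sequences by
nets. Equation \eqref{E:eigen} and Lemma~\ref{L:estimate} hold as before.
In the first half of the proof of Lemma~\ref{L:admissible}, use as
indices the pairs $(U,j)$, where $U$ is an open neighborhood of $\alpha$
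and $j\ge2$, directed by decreasing $U$ and increasing $j$. Choose
$f_{U,j}$ of norm one with $|f_{U,j}|\le1/j$ off $U$, and
$z_{U,j}\in\Omega$ with $|f_{U,j}(z_{U,j})|>1-1/j$. The rest of that
proof, and the proof of Theorem~\ref{T:main}, are unchanged.
\end{proof}

\end{document}
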